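\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\title[Minimality of singular capillary cones...]{Minimality of singular capillary cones in dimension eight for every contact angle via calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the capillarity functional in a half-space of $\R^{n+1}$ with contact angle $\theta$. We prove that, for $n=7$ and every $\theta\in(0,\pi)$, it has a minimizing cone with an isolated singularity on the wall. Hence there is no contact angle for which the bound on the dimension of the boundary singular set can be lowered below $n-7$. This removes the restriction on the angle from a recent existence result of Firester, Tsiamis and Wang. The proof is a free-boundary calibration argument, in which a vector field is first constructed inside the wall and then extended vertically.
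\end{abstract}
\maketitle

\section{Introduction}
Let a liquid occupy a region $E$ of the half-space $\Omega=\R^n\times(0,+\infty)$. When gravity is neglected, its energy in a bounded open set $U\subset\R^{n+1}$ is
\begin{equation}\label{eq:energy}
\cA_\theta(E;U):=\Hau^n(\de^*E\cap\Omega\cap U)-\cos\theta\;\Hau^n(\de^*E\cap\de\Omega\cap U).
\end{equation}
Here $\de^*E$ is the reduced boundary, and $\theta\in(0,\pi)$ is the angle at which an equilibrium interface meets the wall $\de\Omega$ (see \cite{Maggi}). We call a set $E\subset\Omega$ of locally finite perimeter a \emph{minimizer} if $\cA_\theta(E;B_R)\le\cA_\theta(E';B_R)$ whenever $E'\subset\Omega$ has locally finite perimeter and $E\Delta E'\Subset B_R$. Minimizing cones are the blow-ups of capillary drops at the wall of a smooth container, so they govern the regularity of the interface $M:=\overline{\de^*E\cap\Omega}$ along its free boundary.

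Let $\Sigma$ be the singular set of $M$. Taylor \cite{Taylor} showed that $\Sigma$ is empty for $n=2$, and De Philippis and Maggi \cite{DPM} developed a partial regularity theory in all dimensions. Chodosh, Edelen and Li \cite{CEL} proved that $\dim_\Hau\Sigma\le n-4$ for every $\theta$. They improved this to $n-5$ for $\theta$ close to $0$ or $\pi$, and to $n-7$ for $\theta$ close to $\pi/2$. For $\theta=\pi/2$ the last bound goes back to Gr\"uter \cite{Gruter}.

On the side of examples, two cases are classical. For $\theta=\pi/2$, half of the Simons cone is a singular minimizer in $\R^8$, by the theorem of Bombieri, De Giorgi and Giusti \cite{BDG}. As $\theta\to0$, the problem linearizes to the one-phase Bernoulli problem in $\R^n$, for which De Silva and Jerison \cite{DSJ} found a singular minimizer when $n=7$. Recently, Firester, Tsiamis and Wang \cite{FTW} connected the two regimes by constructing stationary capillary cones with $O(n-k)\times O(k)$ symmetry for every contact angle. They proved that such cones are minimizing in ambient dimension at least $8$ for suitable angles, in particular for those close to $\pi/2$. To our knowledge, it has remained open whether boundary singularities occur in $\R^8$ for all angles.

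We answer this question in the affirmative.

\begin{theorem}\label{thm:min}
Let $n=7$. For every $\theta\in(0,\pi)$ there is an $O(4)\times O(3)$-invariant cone $E\subset\R^4\times\R^3\times(0,+\infty)$ which minimizes $\cA_\theta$ and whose singular set is $\{0\}$. Moreover, for $n>7$, the set $\R^{n-7}\times E$ minimizes $\cA_\theta$, and its singular set is an $(n-7)$-dimensional subspace of the wall.
\end{theorem}

By \cite{CEL}, eight is the least ambient dimension in which singular minimizers exist for all angles. We make no claim on whether they exist in lower dimensions for some particular angles.

The cone $E$ belongs to the family of \cite{FTW}. What is new is its minimality over the whole range of angles. Two difficulties arise: $E$ is not explicit, and in dimension eight there is very little room. For the Simons cone, stability amounts to $6\le 25/4$, and all the errors in our estimates must fit in this gap.

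Our starting point is the free-boundary calibration of Vianello \cite{Vianello}. To show that an axial hyperplane minimizes area in a wide circular cone, he first calibrates its trace inside the boundary of the container, following Morgan \cite{Morgan}, and then extends the vector field vertically. We follow this scheme above the dry part of the wall. In our case the contact set is not minimal in the wall, so the field $Y$ on the wall has negative divergence. We make this defect almost as small as the mean curvature of the contact set allows. We then cancel it by rotating the vertical extension of $Y$ towards the vertical direction as the height increases.

Around the interface we use a second field, obtained by rotating the unit normal. As in Lawlor's criterion \cite{Lawlor}, the rotation stops on a conical surface across which there is no flux. At first order, the sign of the divergence is decided by a Riccati inequality along the link of the cone. For the group $O(4)\times O(3)$, this inequality has solutions given by explicit formulas in the position and the normal of the link, the same for all $\theta$. The resulting field is a sub-calibration in the sense of De Philippis and Paolini \cite{DPP}; this notion is also used in the capillary setting in \cite{FTW}. No step of the proof requires a computer.

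\subsection{Organization of the paper.} Section \ref{sec:prel} fixes the notation and collects some one-variable inequalities. In Section \ref{sec:setting} we construct the cone, solve the Riccati inequalities and compute divergences in normal coordinates. The vector field is built in Section \ref{sec:cal}, and Theorem \ref{thm:min} is deduced in Section \ref{sec:min}.

\section{Preliminary notions and basic notation}\label{sec:prel}

\subsection{Invariant sets and vector fields.}
Until Section \ref{sec:min} we take $n=7$. We write the points of $\R^8$ as $(y_1,y_2,z)\in\R^4\times\R^3\times\R$ and set $s=|y_1|$, $t=|y_2|$. Invariant sets and equivariant vector fields on $\Omega\cap\{st\ne0\}$ are identified with sets and vector fields in the octant $\cO:=\{(s,t,z):s,t,z>0\}$. Subscripts $s,t,z$ denote components. The divergence in $\R^8$ is then
\[
\dv X=\de_sX_s+\de_tX_t+\de_zX_z+\frac{3X_s}{s}+\frac{2X_t}{t}.
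\]

\subsection{Some one-variable inequalities.}
For $\gamma>0$ and $|x|\le\gamma^{-1/2}$, let $\chi:=\arctan(\gamma x)$ and define the even functions
\begin{equation}\label{eq:FG}
F(x):=\cos\chi-x\sin\chi=\frac{1-\gamma x^2}{\sqrt{1+\gamma^2x^2}},\qquad
G(x):=\gamma\cos\chi\,\big(6-(1+\gamma)\cos^2\chi\big).
\end{equation}

\begin{lemma}\label{lem:FG}
Let $0\le x\le\gamma^{-1/2}$.
\begin{itemize}
\item[(i)] If $\gamma=5/2$, then $F\le(1-2x^2)(1-\frac{15}{8}x^2)$. Moreover $G\ge\frac{25}{4}+26x^2$ for $x\le\frac17$, and $G\ge6.6$ for $x\ge\frac17$.
\item[(ii)] If $\gamma=11/4$, then $F\le(1-\frac52x^2)(1-\frac{15}{8}x^2)$. Moreover $G\ge6+6x$ for $x\le\frac4{15}$, $G\ge7.6$ for $\frac4{15}\le x\le\frac12$, and $G\ge7.1$ for $x\ge\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l=2$ in (i) and $l=5/2$ in (ii). In the given range $(1+lx^2)^2\le1+\gamma^2x^2$. So the bound on $F$ follows from $1-\gamma x^2\le(1-l^2x^4)(1-\frac{15}8x^2)$, that is, from $\gamma-\frac{15}8-l^2x^2+\frac{15}8l^2x^4\ge0$. This quadratic in $x^2$ has negative discriminant.

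With $v=\gamma x$ we have $G=(\gamma(5-\gamma)+6\gamma v^2)(1+v^2)^{-3/2}$, and $(1+v^2)^{3/2}\le1+\frac32v^2+\frac38v^4$. In case (i), for $x\le1/7$ we have $v^2<0.13$ and
\[
(6.25+4.16v^2)(1+\tfrac32v^2+\tfrac38v^4)\le6.25+15v^2 .
\]
In case (ii), for $v\le11/15$,
\[
\tfrac{99}{16}+\tfrac{33}2v^2-(6+\tfrac{24}{11}v)(1+\tfrac32v^2+\tfrac38v^4)\ge0.1875-2.19v+7.5v^2-5.4v^3 .
\]
The cubic is positive at both endpoints and exceeds $0.004$ at its local minimum point $v=0.181\ldots$ This proves the first bound on $G$ in each case.

Finally, $G$ is concave in $\cos\chi$, so the remaining bounds need only be checked at the endpoints. We have $G(\gamma^{-1/2})=5\gamma/\sqrt{1+\gamma}$, which exceeds $6.6$ in (i) and $7.1$ in (ii). In (ii), also $G(1/2)=7.606\ldots$
\end{proof}

\begin{lemma}\label{lem:tan}
If $0<|\psi|<\pi/2$ and $B-\frac52\psi^2\ge-5$, then $\frac{\tan\psi}{\psi}B\ge B-\frac52\psi^2$.
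\end{lemma}

\begin{proof}
We may assume $B<0$, so that $c:=\frac52\psi^2-B\in(0,5]$. Then $B\ge-c(1-\psi^2/2)\ge-c\cos\psi$, and therefore $B\tan\psi/\psi\ge-c$.
\end{proof}

\section{Further notation and preliminary computations}\label{sec:setting}

\subsection{The cone.}
Let $P(\tau)$ be a unit speed curve in the unit sphere of $\R^3$, with orthonormal frame $(P,T,\nu)$:
\[
P'=T,\qquad T'=-P-\kappa\nu,\qquad\nu'=\kappa T .
\]
Where $P_s,P_t>0$ we set
\[
a:=-\frac{\nu_s}{P_s},\qquad b:=\frac{\nu_t}{P_t},\qquad\alpha:=-\frac{T_s}{P_s},\qquad\beta:=\frac{T_t}{P_t},\qquad\delta:=a-b .
\]
Thus $e_s=P_s(P-\alpha T-a\nu)$ and $e_t=P_t(P+\beta T+b\nu)$, whence $ab+\alpha\beta=1$. At unit distance from the origin, the hypercone generated by $P$ has principal curvatures $-a,b,\kappa$ with multiplicities $3,2,1$. It is minimal when
\begin{equation}\label{eq:minimal}
\kappa=3a-2b,
\end{equation}
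and then $|A|^2:=3a^2+2b^2+\kappa^2=6a^2+6\delta^2$. Differentiating the definitions gives
\begin{equation}\label{eq:ode}
a'=2\alpha(a+\delta),\quad b'=3\beta\delta,\quad\alpha'=1+\alpha^2-\kappa a,\quad\beta'=-1-\beta^2-\kappa b .
\end{equation}

Given $a_0\in(0,1)$, we consider the solution with
\[
P(0)=\frac{(1,0,a_0)}{\sqrt{1+a_0^2}},\qquad T(0)=e_t,\qquad\nu(0)=\frac{(-a_0,0,1)}{\sqrt{1+a_0^2}} .
\]
This singular initial value problem is standard. With $r=P_t$ as parameter, \eqref{eq:minimal} becomes $b(r)=3r^{-3}\int_0^ra\,\tilde r^2\,d\tilde r$, which is solved near $r=0$ by contraction. The solution depends continuously on $a_0$ and generates a hypersurface which is smooth across $\{y_2=0\}$. It satisfies $a,b=a_0+O(\tau^2)$ and $\beta=\tau^{-1}+O(\tau)$.

We shall work with the variables
\begin{gather*}
\mu:=ab,\qquad m:=\alpha\beta=1-\mu,\qquad K:=\frac ab,\qquad\eps:=K-1,\qquad Q:=\frac\alpha\beta,\\
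\zeta:=K-Q,\qquad\xi:=\frac{\zeta}{1+Q},\qquad L:=\frac{2Q(1+2\eps)}{K}-3\eps .
\end{gather*}
Note that $\alpha^2=mQ$, $b^2=\mu/K$, $\delta=b\eps$ and $\kappa=b(1+3\eps)$. In terms of $D:=\alpha\frac{d}{d\tau}$, \eqref{eq:ode} yields
\begin{equation}\label{eq:ode2}
DK=mKL,\qquad DQ=Q\big(2m(1+Q)+\mu L\big),\qquad D\mu=\mu m(L+6\eps),
\end{equation}
and also
\begin{equation}\label{eq:ode3}
\alpha'=m(1+Q)-3\mu\eps,\quad\beta'=-m-\beta^2-2b^2(1+2\eps),\quad\beta\eps'=2m(1+2\eps)-3\beta^2\eps K .
\end{equation}
Taking the vector product of $e_s$ and $e_t$, we find
\begin{equation}\label{eq:ez}
(P_z,T_z,\nu_z)=P_sP_t\,(a\beta-b\alpha,\,-a-b,\,\alpha+\beta),\qquad\bar x:=\frac{P_z}{\nu_z}=b\xi .
\end{equation}

The existence part of the next lemma is contained in \cite{FTW}. We give a proof because we need the estimates.

\begin{lemma}\label{lem:cone}
The curve lies in $\cO$ for $0<\tau<\tau_1$ and meets $\{z=0\}$ transversally at a finite $\tau_1$. On $(0,\tau_1]$ the functions $a,b,\alpha,\beta,P_s,P_t$ are positive, and
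\begin{gather}
0<\eps\le\tfrac7{15}Q,\qquad Q\le K\le\tfrac{15}8,\qquad\zeta\le1-\tfrac8{15}Q,\qquad Q\xi\le0.3,\label{eq:range}\\
\kappa\bar x\le\mu\zeta\le\mu .\label{eq:focal}
\end{gather}
Define $\theta\in(0,\pi/2)$ by $\nu_z(\tau_1)=\cos\theta$, and put $C:=\cos\theta$, $S:=\sin\theta$, $k:=K(\tau_1)^{1/2}$. Then
\begin{equation}\label{eq:end}
P_t=kP_s,\quad a=kS,\quad b=S/k,\quad\alpha=kC,\quad\beta=C/k\qquad\text{at }\tau_1 .
\end{equation}
Every $\theta\in(0,\pi/2)$ is attained for some $a_0$.
\end{lemma}

\begin{proof}
Let $(0,\tau_1)$ be the maximal interval on which the solution exists with $a,b,\alpha,\beta>0$ and $Q<K$. From $\delta'=2\alpha(a+\delta)-3\beta\delta$ we get $\delta>0$ there, and $\delta\sim\frac25a_0(1-a_0^2)\tau^2$ as $\tau\to0$. Since $Q\sim(1-a_0^2)\tau^2$, for small $\tau$ we have
\[
\eps<p(Q):=\tfrac5{12}Q+\tfrac1{40}Q^2 .
\]
As long as $\eps\le p(Q)$, the inequality $Q<1+p(Q)$ keeps $Q$ below $15/8$. Hence $\eps\le7Q/15$ and $L\ge\eps>0$. At a first point with $\eps=p(Q)$, \eqref{eq:ode2} would give
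\begin{align*}
D(p(Q)-\eps)&\ge m\big[2Q(1+Q)p'-2Q(1+2p)+3p(1+p)\big]\\
&\ge mQ\big(\tfrac1{12}-\tfrac{11}{80}Q+\tfrac1{16}Q^2\big)>0,
\end{align*}
which is impossible. This proves \eqref{eq:range}; for the last bound note that $Q(1-Q/2)\le0.3(1+Q)$. Then \eqref{eq:focal} follows from $1+3\eps\le K(1+Q)$.

By \eqref{eq:ode2} and $L\ge\eps$, the functions $\mu$, $Q$, $mQ^7$ and $K^7/\mu$ are nondecreasing. So $a,b,\alpha,\beta$ stay in a compact subset of $(0,+\infty)$ as $\tau\to\tau_1$. Since $Q'\ge2\alpha$, it follows that $\tau_1$ is finite and $Q(\tau_1)=K(\tau_1)$. By \eqref{eq:ez}, $\tau_1$ is the first zero of $P_z$, and there $T_z<0$ and $\alpha/a=\beta/b=\cot\theta$. Together with $ab+\alpha\beta=1$, $P_s^{-2}=1+a^2+\alpha^2$ and $P_t^{-2}=1+b^2+\beta^2$, this gives \eqref{eq:end}.

By transversality, $\theta$ is continuous in $a_0$. Since $a_0^2\le\sin^2\theta\le2^7a_0^2$, its range is $(0,\pi/2)$.
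\end{proof}

We now fix $\theta\in(0,\pi/2)$ and a corresponding curve. The bounds \eqref{eq:range}, and in particular $2\eps\le Q$, will be used without further mention.

\subsection{Two Riccati inequalities.}
Let $h:=3\alpha-2\beta$ and, for a function $\omega(\tau)$,
\[
\cR[\omega]:=\omega'+\omega^2-h\omega+|A|^2 .
\]
If $\omega=u'/u$, then $\cR[\omega]=(\Delta u+|A|^2u)/u$, where $\Delta$ is the Laplacian of the link. We define
\[
\omega_0:=\alpha+2\beta\eps,\qquad\omega_+:=\omega_0+\frac{3(1+\mu)}{16K^{3/2}}\,\alpha,\qquad\omega_-:=\omega_0+\frac\xi5\,\alpha .
\]
Observe that $\alpha\le\omega_0\le2\alpha$ and $\omega_0-h=2\beta\zeta$.

\begin{lemma}\label{lem:ric}
The following inequalities hold on $(0,\tau_1]$:
\begin{align}
\omega_0'+\kappa^2&\le m(1.8+3.6\eps+Q)+\mu,\label{eq:ric0}\\
\cR[\omega_+]&\le\tfrac{25}4-\tfrac{\mu}{10},\label{eq:ric+}\\
6-\cR[\omega_-]&\ge\frac{Q}{5(1+Q)}\big(m(4.3-0.75Q)+1.5\mu Q\big)\ge0 .\label{eq:ric-}
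\end{align}
\end{lemma}

\begin{proof}
Let $\sigma:=1-2\eps/Q$ and $V:=\eps(5\beta^2+b^2)-2m=\frac12(m+2\eps b^2-5m\sigma)$. By \eqref{eq:ode} and \eqref{eq:ode3},
\[
\beta V'+\big(5K\beta^2+3(1+2\eps)b^2\big)V=\eps\big(10\eps\beta^4+(3+4\eps)\beta^2b^2+3(1+2\eps)b^4\big)>0 .
\]
Since $\eps/Q\to2/5$ as $\tau\to0$, we have $V(0^+)=0$. Therefore $V\ge0$, that is,
\begin{equation}\label{eq:V}
5m\sigma\le m+2\eps b^2 .
\end{equation}
Again by \eqref{eq:ode3}, and since $|A|^2=6\mu+6b^2\eps(1+2\eps)$,
\begin{align*}
\omega_0'&=m\big(1+Q+3\eps+\sigma(4+3\eps)\big)-b^2\eps(7+11\eps),\\
6-\cR[\omega_0]&=b^2\eps(1-\eps)+m(1-\tfrac Q2)(1-2\sigma)+\tfrac12mQ\sigma^2 .
\end{align*}
Inserting \eqref{eq:V}, we obtain \eqref{eq:ric0} and
\begin{equation}\label{eq:Z}
6-\cR[\omega_0]\ge\tfrac35m(1-\tfrac Q2).
\end{equation}
Moreover, for any function $\varphi(\tau)$,
\begin{equation}\label{eq:pert}
\cR[\omega_0+\alpha\varphi]-\cR[\omega_0]=\big(m(3+4\eps)-3\mu\eps\big)\varphi+D\varphi+mQ\varphi^2 .
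\end{equation}

Let us prove \eqref{eq:ric+}. For $\varphi=\frac3{16}(1+\mu)K^{-3/2}$, since $m(1+\mu)^2\le32/27$, the right-hand side of \eqref{eq:pert} is at most $\frac3{16}K^{-3/2}W$, where
\[
W:=(1+\mu)\big(m(3+4\eps)-3\mu\eps\big)+6\mu m\eps-\tfrac12m(3+\mu)L+\tfrac29 .
\]
The tangent line at $K=1.21$ gives $\frac{16}3K^{3/2}\ge5.25+8.8\eps$. By \eqref{eq:Z} it is thus enough to show that
\begin{equation}\label{eq:W}
(5.25+8.8\eps)\big(\tfrac14-\tfrac\mu{10}+\tfrac35m(1-\tfrac Q2)\big)-W\ge0 .
\end{equation}
The left-hand side increases with $Q$, because $3(1+2\eps)/K\ge0.3(5.25+8.8\eps)$. So we may take $Q=2\eps$. Then $L=\eps(1+5\eps)/K\ge\eps+2\eps^2$, and
\[
W\le3(1-\mu^2)+\eps(2.5+4\mu-12.5\mu^2)-\eps^2m(3+\mu)+\tfrac29 .
\]
With this bound in place of $W$, the left-hand side of \eqref{eq:W} is a concave quadratic in $\eps$. Its values at $\eps=0$ and $\eps=7/8$ are at least
\[
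1.24-3.68\mu+3\mu^2\qquad\text{and}\qquad1.09-7.3\mu+13.17\mu^2 ,
\]
and both have negative discriminant.

We turn to \eqref{eq:ric-}. Take $\varphi=\xi/5$ and use
\[
(1+Q)D\xi=DK-(1+\xi)DQ\le DK-DQ-2mQ\zeta .
\]
Then $5(1+Q)$ times the right-hand side of \eqref{eq:pert} is at most
\[
m\big(3-3Q-2Q^2+4Q\eps-3\eps^2+\tfrac Q5\big)-\mu(3\eps\zeta+QL).
\]
The first bracket increases with $\eps\le Q/2$, so it is at most $3-2.8Q-0.75Q^2$. Furthermore,
\[
3\eps\zeta+QL-\tfrac32Q^2=\big(\tfrac12+\tfrac{2\eps}K\big)Q^2-6\eps Q+3\eps K\ge0,
\]
as the discriminant equals $6\eps(\eps-1)$. Combining these bounds with \eqref{eq:Z} gives \eqref{eq:ric-}.
\end{proof}

\subsection{Normal coordinates.}
Denote by $(P_1,T_1,\nu_1)$ the frame at $\tau_1$, and split the octant into
\[
\cO_1:=\{q\in\cO:q\cdot T_1<0\},\qquad\cO_2:=\{q\in\cO:q\cdot T_1>0\}.
\]
For $q\in\cO$, the function $q\cdot T(\tau)$ is positive at $\tau=0$. At any of its zeros we have
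\begin{equation}\label{eq:coord}
q=\rho\,\big(P(\tau)+x\,\nu(\tau)\big),\qquad\rho=q\cdot P>0,\qquad-\bar x(\tau)<x<1/a(\tau),
\end{equation}
and its derivative $-\rho(1+\kappa x)$ is negative by \eqref{eq:focal}. So it has at most one zero, and $(\rho,\tau,x)$ are global coordinates on $\cO_1$. We let $E$ be the invariant open cone corresponding to $\{q\in\cO_1:x<0\}$. Its interface $M$ is generated by $P$, and $\nu$ is the outer normal. The wet part of the wall is $\{x=-\bar x\}$, and the dry part is the bottom face of $\cO_2$.

\begin{lemma}\label{lem:div}
Let $\chi,F,G$ be as in \eqref{eq:FG} and let $\psi=x\,w(\tau,x)$. On $\cO_1\cap\{|x|<\gamma^{-1/2}\}$ consider the unit vector field
\begin{equation}\label{eq:X1}
X=\cos\psi\,(\cos\chi\;\nu+\sin\chi\;P)-\sin\psi\;T .
\end{equation}
Where $0<|\psi|<\pi/2$, we have $\rho\dv X=x\cos\psi\cdot\cD$, with
\begin{gather}
\cD=G-FJ-\frac{\de_\tau w}{1+\kappa x}+\frac{\tan\psi}{\psi}B,\qquad
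B:=w\Big(\frac{3\alpha}{1-ax}-\frac{2\beta}{1+bx}-F\de_x\psi\Big),\label{eq:D}\\
J:=\frac{6a^2}{1-a^2x^2}+\frac{6\delta^2}{(1+ax)(1+bx)(1+\kappa x)} .\notag
\end{gather}
\end{lemma}

\begin{proof}
The coordinates $(\rho,\tau,\rho x)$ are orthogonal, with scale factors $1$, $\rho(1+\kappa x)$, $1$. The volume density is a multiple of $\rho^6P_s^3P_t^2(1-ax)^3(1+bx)^2(1+\kappa x)$. By \eqref{eq:minimal}, its logarithmic derivative in $x$ is $-xJ$. The field $X_0=\cos\chi\,\nu+\sin\chi\,P$ therefore satisfies $\rho X_0\cdot\nabla x=F$ and
\[
\rho\dv X_0=6\sin\chi-(\sin\chi+x\cos\chi)\,\de_x\chi-xFJ=x(G-FJ).
\]
Since $\rho\dv T=-3\alpha/(1-ax)+2\beta/(1+bx)$, the product rule gives \eqref{eq:D}.
\end{proof}

\section{Construction of the calibration}\label{sec:cal}
Let $Z:=\{y_1=0\}\cup\{y_2=0\}\cup(M\cap\de\Omega)$. This is a union of three cones of dimensions $4$, $5$ and $6$. The purpose of this section is to prove the following result.

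\begin{theorem}\label{thm:cal}
There is a vector field $X$ on $\overline\Omega\setminus Z$ such that:
\begin{itemize}
\item[(i)] $|X|=1$, and $X=\nu$ on $M\setminus Z$;
\item[(ii)] $X$ is piecewise locally Lipschitz, with jumps only along finitely many smooth hypersurfaces disjoint from $M\setminus Z$;
\item[(iii)] in the sense of distributions, $\dv X\le0$ in $E\setminus Z$ and $\dv X\ge0$ in $\Omega\setminus(\overline E\cup Z)$;
\item[(iv)] $X_z\le\cos\theta$ on the wet part of the wall, and $X_z=\cos\theta$ on the dry part.
\end{itemize}
\end{theorem}

We begin with a vector field inside the dry part of the wall. Let $N:=(-k,1,0)/\sqrt{1+k^2}$. By \eqref{eq:end},
\[
T_1=CN-Se_z,\qquad\nu_1=SN+Ce_z .
\]
The dry points are $\rho(P_1+rN)$ with $\rho>0$ and $0<r<1/k$. The mean curvature of the contact set in the wall is $H/\rho$, where $H:=3k-2/k$.

\begin{theorem}\label{thm:wall}
Let $v(r):=\sqrt{r/5+4r^2}$. On the dry part of the wall, the unit vector field $Y:=(N+vP_1)/\sqrt{1+v^2}$ satisfies
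\[
\rho\dv Y\ge-\Lambda,\qquad\text{where }\Lambda:=H+\tfrac1{10}.
\]
\end{theorem}

\begin{proof}
Put $U:=\sqrt{1+v^2}$. The volume density of the wall is a multiple of $\rho^5(1-kr)^3(k+r)^2$. Computing as in Lemma \ref{lem:div}, the claim reads
\[
\Phi:=(1-rv)\Big(\frac{3k}{1-kr}-\frac2{k+r}\Big)-5v+\frac{v'(r+v)}{U^2}-\Lambda U\le0 .
\]
The large bracket equals $H+3k^2r/(1-kr)+2r/(k(k+r))$. Since $v\ge2r$, we have $1-rv\le1-k^2r^2\le1-r^2/k^2$. Hence
\begin{equation}\label{eq:Phi}
\Phi\le c_1r+r(c_2r-Hv)-5v+\frac{0.1+4r+v-r/(10v)}{U^2}-0.1-(H+0.1)(U-1),
\end{equation}
with $c_1=3k^2+2k^{-2}$ and $c_2=3k^3-2k^{-3}$. For $0<r<1$ the right-hand side is convex in $k\ge1$. It thus suffices to consider $k=1$, where $(c_1,c_2,H)=(5,1,1)$, and $k^2=15/8$, where we may replace $(c_1,c_2,H)$ by $(6.7,\,7,\,2.64)$.

If $v\ge2.7r$, then $c_2r\le Hv$ in both cases, and the right-hand side of \eqref{eq:Phi} is at most $10.7r-4v\le0$.

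If $v<2.7r$, then $v-2r=r/(5(v+2r))>0.042$ and $r/(10v)>0.037$. So $r\le v/2-0.021$, and the fraction in \eqref{eq:Phi} is at most
\[
\frac{3v}{1+v^2}=2.16v+0.18-\frac{(3v-1)^2(0.24v+0.18)}{1+v^2}\le2.16v+0.18 .
\]
For $k=1$ the right-hand side of \eqref{eq:Phi} is then at most $-0.34v-0.025$. In the other case, since $v<2.05$, the first two terms increase with $r$ at fixed $v$. Replacing $r$ by $v/2-0.021$ we get the upper bound
\[
0.43v^2+0.42v-0.057-2.74\,(U-1).
\]
For $v\le3/4$ we use $U-1\ge4v^2/9$ and obtain at most $-0.78v^2+0.42v-0.057<0$. For $3/4\le v\le2.05$ we use $U\ge0.8+0.6v$ and obtain at most $0.43v^2-1.224v+0.491$, which is negative at both endpoints.
\end{proof}

We now extend $Y$ vertically to $\cO_2$ and match it with fields of the form \eqref{eq:X1}.

\begin{proof}[Proof (of Theorem \ref{thm:cal}).]
Write the points of $\cO_2$ as $\rho(P_1+rN)+ze_z$, and define $X$ as follows.
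\begin{itemize}
\item In $\cO_2$, let $X:=\sin\vartheta\;Y(r)+\cos\vartheta\;e_z$, where $\vartheta:=\max\{\theta-\Lambda z/\rho,\,0\}$.
\item In $\cO_1\cap\{x\ge0\}$, let $\gamma=5/2$. For $x<\gamma^{-1/2}$ use \eqref{eq:X1} with $\psi=\min\{\omega_+x(1+bx),\,\pi/2\}$. For larger $x$ let $X:=e_z$.
\item In $\cO_1\cap\{x\le0\}$, let $\gamma=11/4$. For $|x|<\gamma^{-1/2}$ use \eqref{eq:X1} with $\psi=\omega_-x$. For larger $|x|$ let $X(q):=-q/|q|$.
\end{itemize}
Properties (i) and (ii) are clear, and $X_z=\cos\theta$ on the dry part of the wall. In $\cO_2\cap\{\vartheta>0\}$ we have $Y\cdot\nabla\vartheta\ge0$, because $Y\cdot P_1\ge0$. Hence Theorem \ref{thm:wall} gives
\[
\dv X\ge\sin\vartheta\,(\dv Y+\Lambda/\rho)\ge0 .
\]
The fields $e_z$ and $-q/|q|$ have divergence of the required sign, and the latter is tangent to the wall. It remains to study the two regions where \eqref{eq:X1} is used, and the jumps.

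\smallskip\noindent
\textbf{Step 1.} \emph{The divergence for $x>0$.}
Write $\omega=\omega_+=\omega_0+g$ and $w=\omega(1+bx)$, and for the moment let $\psi=xw$ be untruncated. We have $\omega\le2\alpha+g\le\frac{19}8\alpha$. Using $Q\le K$ and $\eps\le K^2/4$, we also get
\begin{equation}\label{eq:gbounds}
2\omega\beta\le\tfrac{35}8,\qquad3b\omega g\le1.34\sqrt\mu\,(1-\mu^2)\le0.72,\qquad9\delta\beta g\le0.43\sqrt\mu\,(1-\mu^2).
\end{equation}
Since $F\le1-\frac52x^2$ and $(1+bx)/(1-ax)\ge1+2bx+2b^2x^2$,
\begin{align*}
B-\tfrac52\psi^2&\ge3\omega\alpha(1+2bx+2b^2x^2)-2\omega\beta-\omega^2(1+3bx+2b^2x^2)\\
&\ge h\omega-\omega^2-3b\omega gx\ \ge\ -5 .
\end{align*}
If $\psi\ge\pi/2$, this shows that $B>0$, and so $\dv X=\dv(-T)>0$. Assume then that $\psi<\pi/2$, so that Lemma \ref{lem:tan} applies.

Let $\lambda:=3\delta x/(1+\kappa x)\in(0,1)$. By \eqref{eq:ode} we have $\de_\tau w/(1+\kappa x)=(1-\lambda)\omega'+\lambda\beta\omega$. Therefore
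\[
\cD\ge G-FJ+(1-\lambda)\big(|A|^2-\cR[\omega]\big)+\lambda\big(\omega(3\alpha-\omega)-3\beta\omega\big)-3b\omega gx .
\]
The bracket multiplying $\lambda$ is at least $-6m-3\beta g$. Using \eqref{eq:ric+} and $1-m-a^2=-a\delta$, we obtain
\begin{align*}
\cD\ge{}&G-\frac{25}4+\frac\mu{10}+6a^2\Big(1-\frac F{1-a^2x^2}\Big)-(3b\omega g+9\delta\beta g)x\\
&+\frac{6\delta^2}{1+\kappa x}\Big(1+bx-3ax-\frac{F}{(1+ax)(1+bx)}\Big).
\end{align*}
As $a^2\le15/8$, the first large bracket is at least $2x^2$ by Lemma \ref{lem:FG}(i). By Taylor's formula and $F\le1$, the second is at least $-2\delta x-(a^2+ab+b^2)x^2$. Now $a^2+ab+b^2\le3.41$, $\delta\le\frac7{15}a$ and $12\delta^3\le3.14\mu^{3/2}$. Since $3.14\mu+1.77(1-\mu^2)\le3.2$ and $a^2\ge\mu$, \eqref{eq:gbounds} gives
\[
\cD\ge G-\tfrac{25}4+\tfrac\mu{10}+7.5\mu x^2-3.2\sqrt\mu\,x .
\]
We conclude by Lemma \ref{lem:FG}(i). For $x\le1/7$ we have $\cD\ge26x^2-3.2\sqrt\mu\,x+\mu/10\ge0$. For $x\ge1/7$ we have $\cD\ge0.35-3.2^2/30>0$.

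\smallskip\noindent
\textbf{Step 2.} \emph{The divergence in $E$.}
We must again show that $\cD\ge0$. In this step we denote the coordinate by $-x$, so that $0<x\le\bar x=b\xi$. Put $u:=\kappa x$ and $\omega=\omega_-=p\alpha$. Then $1\le p\le2+\xi/5\le2.2$, and $m\le1-u$ by \eqref{eq:focal}. Also $|\psi|\le2.2\,\alpha b\le1.1$. Since $F\le1-\frac52x^2$,
\[
B-\tfrac52\psi^2\ge h\omega-\omega^2-3\omega\alpha ax-\frac{2\omega\beta bx}{1-bx}.
\]
To apply Lemma \ref{lem:tan} we need $B-\frac52\psi^2\ge-5$. We have
\[
\tfrac52\psi^2-B\le\frac{2pm}{1-bx}+pmQ\Big(p-\frac3{1+ax}\Big)\le4.4+3pmQ\,ax\le4.4+2\mu m\le5,
\]
because $ax\le\mu\xi$ and $Q\xi\le0.3$. Hence
\[
\cD\ge G-\cR[\omega]+|A|^2-FJ-3\omega\alpha ax-\frac{2\omega\beta bx}{1-bx}-\frac{u\,\omega'}{1-u},
\]
with $J$ evaluated at $-x$. From $\cR[\omega]\le6$ and $\omega-h\ge2\beta\zeta$ we get
\[
\omega'\le m(6-2p\zeta)-6\delta(a+\delta).
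\]
By Lemma \ref{lem:FG}(ii), $F\le(1-\frac52x^2)(1-a^2x^2)$. In particular $F/((1-ax)(1-bx))\le(1+ax)(1+bx)\le1+ax+2bx$. Consequently
\[
|A|^2-FJ+\frac{6\delta(a+\delta)u}{1-u}\ge15a^2x^2+\frac{6\delta x}{1-u}\big(a\kappa-\delta(a+2b)\big)\ge15a^2x^2+\frac{6\mu\delta x}{1-u}.
\]
Separating the terms linear in $x$, we arrive at
\[
\cD\ge G-\cR[\omega]+15a^2x^2-bm\Theta x-\frac m{1-u}\Big[(6\kappa^2+4.4b^2)x^2-2\kappa^2\zeta x^2-6\mu\delta x\Big],
\]
where
\[
\Theta:=p\big(3KQ+2-2(1+3\eps)\zeta\big)+6(1+3\eps).
\]
We have $b\zeta\ge(1+2\eps)x$ and $K(1+2\eps)\ge5\eps$. The inequality between arithmetic and geometric means then gives $2\kappa^2\zeta x^2+6\mu\delta x\ge15\kappa\delta x^2$. So the square bracket is at most $b^2(10.4+21\eps+9\eps^2)x^2\le10.5a^2x^2$, and
\begin{equation}\label{eq:Dwet}
\cD\ge(G-6)+(6-\cR[\omega])+4.5\mu x^2-bm\Theta x .
\end{equation}

The coefficient of $p$ in $\Theta$ equals $Q(5+9\eps)-8\eps-6\eps^2$, which lies in $[0,5KQ]$. Since $p\le2+\xi/5$ and $Q\xi\le0.3$,
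\begin{equation}\label{eq:Theta}
\Theta/K\le26.3+18Q-12K-8(1+Q)/K .
\end{equation}

Suppose first that $x\ge4/15$. Using $1/K\ge1-\eps$ in \eqref{eq:Theta}, we get $\Theta/K\le6.3+10Q+4Q^2$. As $\zeta\le1-Q/2$, this implies $\xi\Theta/K\le6.4$, and hence
\[
bm\Theta x\le6.4\mu m\le1.6 .
\]
If $x\le1/2$, then $G-6\ge1.6$ and we are done. If $x\ge1/2$, then $\cD\ge1.1+1.125\mu-6.4\mu(1-\mu)>0$.

Suppose now that $x\le4/15$, so that $G-6\ge6x$. By \eqref{eq:Dwet}, it suffices to prove
\begin{equation}\label{eq:goal}
(bm\Theta-6)\,\bar x\le6-\cR[\omega].
\end{equation}
We have $6\ge15.5\sqrt\mu\,m$, and the tangent line at $K=1.44$ gives $15.5/\sqrt K\ge19.37-4.5K$. By \eqref{eq:Theta},
\[
(bm\Theta-6)\,\bar x\le\mu m\xi\Big(\frac\Theta K-\frac{15.5}{\sqrt K}\Big)\le\mu m\xi\Big(6.93+18Q-\sqrt{240(1+Q)}\Big).
\]
The last bracket is convex and increasing in $Q$. It is negative at $Q=3/4$ and less than $14.5$ at $Q=15/8$. Thus \eqref{eq:goal} holds for $Q\le3/4$, while for $Q\ge3/4$ its left-hand side is at most
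\[
\frac{13\mu m}{1+Q}\big(1-\tfrac8{15}Q\big)\big(Q-\tfrac34\big)\le\frac{13\mu mQ}{1+Q}\big(1.4-2\sqrt{0.4}\big)\le1.76\,\frac{\mu mQ}{1+Q}.
\]
On the other hand, by the Cauchy--Schwarz inequality,
\[
m(4.3-0.75Q)+1.5\mu Q\ge\mu m\big(\sqrt{4.3-0.75Q}+\sqrt{1.5Q}\big)^2\ge8.9\,\mu m
\]
for $3/4\le Q\le15/8$; by concavity of the square roots it is enough to check the endpoints. As $8.9/5>1.76$, \eqref{eq:goal} follows from \eqref{eq:ric-}.

\smallskip\noindent
\textbf{Step 3.} \emph{The wet part of the wall.}
In this step $\gamma=11/4$, and we put
\[
x:=\bar x(\tau),\qquad u:=\kappa x,\qquad j:=-\frac{T_z}{\nu_z}=\frac{a+b}{\alpha+\beta},\qquad\eta:=\omega_0x,\qquad y:=\frac\eta j .
\]
The frame equations give
\[
\nu_z'=-\kappa j\nu_z,\qquad x'=-j(1-u),\qquad j'=x+\kappa(1+j^2).
\]
Since $e_z$ is orthogonal to $e_s$ and $e_t$, we have $\alpha j=a-x$ and $\beta j=b+x$. Hence $\omega_0j=\kappa-(1-2\eps)x$.

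Set $\iota:=1-Q/2\ge\zeta$. We shall use
\begin{equation}\label{eq:four}
u\le\mu\iota,\qquad y\le m\iota,\qquad u\le x^2+\tfrac\mu2,\qquad\eta j\le\tfrac58\mu .
\end{equation}
The first follows from \eqref{eq:focal}, and the second from $y\le2m\zeta/(1+K)$. For the third,
\[
u-x^2=\frac{b^2\xi\,(2\eps+2Q+3\eps Q)}{1+Q}\le\frac{3\mu Q\iota}{(1+Q)^2}\le\frac\mu2 .
\]
For the fourth, monotonicity in $K\le1+Q/2$ gives
\[
\eta j\le\frac{2\mu Q(1+1/K)(K-Q)}{(1+Q)^2}\le\frac{\mu\,Q(2-Q)(4+Q)}{(2+Q)(1+Q)^2}\le\frac58\mu ,
\]
the last inequality being $10-39Q+36Q^2+13Q^3\ge0$.

As $x$ decreases to $0$, the set where $x<\gamma^{-1/2}$ is an interval ending at $\tau_1$. At the corresponding points of the wall we have $\arctan\eta\le|\psi|<\pi/2$. Therefore
\[
X_z=\nu_z\big(F\cos\psi-j\sin|\psi|\big)\le\Psi:=\frac{\nu_zF\,(1-\eta j)}{\sqrt{1+\eta^2}} .
\]
Since $\Psi(\tau_1)=\cos\theta$, it suffices to show that $\Psi$ is nondecreasing. Differentiating, we find
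\begin{equation}\label{eq:Psi}
\frac{1-\eta j}{xj}\,\frac{\Psi'}\Psi=\Gamma(1-u)(1-\eta j)-y-\frac{(1+y)\,I}{1+\eta^2},
\end{equation}
where
\begin{gather*}
\Gamma:=-\frac{\de_xF}{xF}=\frac2{\frac4{11}-x^2}+\frac1{\frac{16}{121}+x^2},\\
I:=\frac{\eta'+\kappa(1+\eta^2)}x=\omega_0'+\kappa^2+(1-2\eps)(1-u)+u\omega_0^2 .
\end{gather*}
By \eqref{eq:ric0}, \eqref{eq:four} and $1-u\ge m$,
\[
I\le(1-u)+\mu+m\big(5.4-3.6\iota+8\mu\iota(1-\iota)\big).
\]
This bound is positive, and $y\le m\iota$. So the two terms subtracted in \eqref{eq:Psi} add up to at most
\[
(2-\mu)(1-u)+\mu+m\big[m(5.4+2.8\iota+4.4\iota^2-8\iota^3)+\mu(5.4+6.4\iota-8\iota^2)\big].
\]
The two polynomials in $\iota$ have maxima $6.94\ldots$ and $6.68$ on $[0,1]$. Hence the sum is at most $(2-\mu)(1-u)+7-6\mu$.

By the Cauchy--Schwarz inequality, $\Gamma\ge\frac{121}{60}(1+\sqrt2)^2>11.75$ and, for $c\ge4/11$,
\[
(c-x^2)\Gamma=1+\frac{2(c-\frac4{11})}{\frac4{11}-x^2}+\frac{c+\frac{16}{121}}{\frac{16}{121}+x^2}\ge1+\frac{121}{60}\Big(\sqrt{2c-\tfrac8{11}}+\sqrt{c+\tfrac{16}{121}}\Big)^2 .
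\]
The right-hand side exceeds $10.69$ for $c=1$ and $4.49$ for $c=1/2$. By \eqref{eq:four}, it follows that $\Gamma(1-u)\ge10.69-6.2\mu$. Thus \eqref{eq:Psi} is at least
\begin{align*}
\Gamma(1-u)\Big(1-\frac{5\mu}8-\frac{2-\mu}{11.75}\Big)-7+6\mu&\ge(10.69-6.2\mu)(0.829-0.54\mu)-7+6\mu\\
&\ge1.86-4.92\mu+3.34\mu^2>0 .
\end{align*}
This completes the proof of (iv).

\smallskip\noindent
\textbf{Step 4.} \emph{The jumps.}
Since $F(\pm\gamma^{-1/2})=0$, the field \eqref{eq:X1} is tangent to the cones $\{|x|=\gamma^{-1/2}\}$. In $E$ the radial field is tangent to this cone too, so the jump does not contribute to $\dv X$. Outside $E$ the contribution is nonnegative, because $e_z\cdot(\nu-xP)=\nu_z(1-x\bar x)\ge0$.

The common boundary of $\cO_1$ and $\cO_2$ consists of the points $\rho(P_1+x\nu_1)$ with $x>0$, where $r=Sx$ and $z=\rho Cx$. Denoting by $X^1,X^2$ the two traces, we must show that $X^2\cdot T_1\ge X^1\cdot T_1$. With $U=\sqrt{1+v^2}$,
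\[
-X^2\cdot T_1=S\cos\vartheta-CU^{-1}\sin\vartheta\le S=-e_z\cdot T_1 .
\]
So we need only consider the points where $-X^1\cdot T_1=\sin\psi$ with $\psi=\omega_+x(1+bx)<\theta$. We can write
\[
-X^2\cdot T_1=\Big(S^2+\frac{C^2}U\Big)\sin(\theta-\vartheta)+CS\Big(1-\frac1U\Big)\cos(\theta-\vartheta)=c\,\sin(\theta-\vartheta+\phi),
\]
where $0<c\le1$ and $\phi\in[0,\pi/2)$. As $U-1\le r/10+2r^2$,
\[
\phi\le\tan\phi=\frac{CS(U-1)}{1+S^2(U-1)}\le Cx\Big(\frac{S^2}{10}+\frac{2S^3x}{1+2S^4x^2}\Big).
\]
It suffices to prove that $\theta-\vartheta+\phi\le\psi$. Now $\theta-\vartheta\le\Lambda Cx$, and by \eqref{eq:end}
\[
\psi=Cx\Big(H+\frac{3(1+S^2)}{16k^2}\Big)\Big(1+\frac{Sx}k\Big).
\]
Since $3/(16k)\ge2/15$, we are left with
\begin{equation}\label{eq:match}
(1+S^2)\Big(\frac3{16k^2}-\frac1{10}\Big)+Sx\Big(3-\frac2{k^2}+\frac{2(1+S^2)}{15k^2}\Big)\ge\frac{2S^3x}{1+2S^4x^2}.
\end{equation}
The left-hand side is affine in $k^{-2}\in[8/15,1]$. For $k^{-2}=8/15$ it is at least $2Sx$, which is enough. For $k=1$ it is at least $S(\frac16+\frac54l)$, where $l:=S^2x$. Finally,
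\[
\big(\tfrac16+\tfrac54l\big)(1+2l^2)-2l\ge\tfrac16-\tfrac34l+\tfrac52l^3\ge\tfrac16-\tfrac1{2\sqrt{10}}>0 .
\]
This proves \eqref{eq:match}, and with it (iii).
\end{proof}

\section{Minimality of $E$}\label{sec:min}
We now integrate the divergence of $X$ between $E$ and a competitor. Since $X$ has jumps and is not defined on $Z$, we smooth the competitor and cut off a neighbourhood of $Z$.

\begin{proof}[Proof (of Theorem \ref{thm:min}).]
The difference $\cA_\theta(E';B_R)-\cA_{\pi-\theta}(\Omega\setminus E';B_R)$ does not depend on $E'$, so we may assume $\theta\le\pi/2$. For $\theta=\pi/2$ we take $E=\Omega\cap\{|y_1|^2>|y_2|^2+z^2\}$. The result then follows by reflection from the minimality of the Simons cone \cite{BDG} and of the cylinders over it.

Let $\theta<\pi/2$ and $n=7$, and let $E$ be the cone of Section \ref{sec:setting}. Its interface is a nonflat cone which is a smooth hypersurface with boundary away from the origin. So its singular set is $\{0\}$.

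Let $E'$ be a competitor with $E\Delta E'\Subset B_R$, and set $B^+:=B_R\cap\Omega$. Take $f\in C^\infty(\overline{B^+};[0,1])$. Since $Z$ has codimension at least two, there are Lipschitz functions $0\le\varphi_i\le1$, vanishing near $Z$, such that $\varphi_i\to1$ outside $Z$ and $\int_{B_R}|\nabla\varphi_i|\to0$. By (ii) and (iii) of Theorem \ref{thm:cal}, the measure $\varphi_i(f-1_E)\dv X$ is nonnegative. We apply the Divergence Theorem in each of the regions where $X$ is Lipschitz and $1_E$ is constant, add up, and let $i\to\infty$. Using (i), we obtain
\[
0\le\int_{B^+}|\nabla f|-\Hau^n(M\cap B^+)-\int_{B_R\cap\de\Omega}(f-1_E)X_z\,d\Hau^n+\int_{\Omega\cap\de B_R}|f-1_E|\,d\Hau^n ,
\]
where on the wall $1_E$ stands for its trace. By (iv), we have $(f-1_E)X_z\ge(f-1_E)\cos\theta$ there. Hence
\begin{equation}\label{eq:last}
\cA_\theta(E;B_R)\le\int_{B^+}|\nabla f|-\cos\theta\int_{B_R\cap\de\Omega}f\,d\Hau^n+\int_{\Omega\cap\de B_R}|f-1_E|\,d\Hau^n .
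\end{equation}

Now let $f\to1_{E'}$ in $L^1(B^+)$, with convergence of the total variations. On a bounded Lipschitz domain this implies that the traces converge in $L^1$ of the boundary \cite[Theorem 3.88]{AFP}. Since $E'=E$ near $\de B_R$, the right-hand side of \eqref{eq:last} tends to $\cA_\theta(E';B_R)$. Thus $E$ is a minimizer.

For $n>7$ the same argument applies to $\R^{n-7}\times E$, with $X$ extended independently of the additional variables.
\end{proof}

\end{document}
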